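\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\Uh}{\widehat{\mathcal U}}
\newcommand{\Lb}{\overline L}
\newcommand{\Mb}{\overline M}
\newcommand{\Log}{\mathbb R\mathbf{Log}}
\newcommand{\mon}{\mathbf{CMon}}
\DeclareMathOperator{\map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\fib}{fib}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
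\newtheorem{rmk}[thm]{Remark}
\newtheorem{cau}[thm]{Caution}
\newtheorem{exmp}[thm]{Example}
\newtheorem{cov}[thm]{Convention}
\title{A representability criterion for moduli stacks of derived and spectral logarithmic structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
This paper determines which open substacks of the moduli stack of coherent derived or spectral log structures become, after pro-\'etale hypersheafification, Artin stacks locally almost of finite presentation. The base is any coherent log Deligne--Mumford stack. At each geometric point, the map of characteristic monoids must be finitely determined, and its automorphisms must form a countable, truncated anima. The sheafification cannot be omitted in general, but it is unnecessary for admissible log structures. As an application, we prove a corrected form of Zhang's representability theorem with no Noetherian or $G$-ring hypothesis, and construct an \'etale atlas of toric stacks.
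\end{abstract}
\tableofcontents

\section{Introduction}
This article studies the algebraicity of moduli stacks of log structures in derived and spectral geometry. Log rings in these settings were developed by Rognes \cite{Rog} and Sagave--Sch\"urg--Vezzosi \cite{SSV}. Zhang \cite{Zha} introduced their moduli stacks and gave sufficient conditions for representability. We give necessary and sufficient conditions.

\subsection{Moduli of classical and derived log structures}
The model for the subject is the following result of Olsson.

\begin{thm}[{\cite[Theorem 1.1 and Corollary 5.25]{Ols}}]
The stack of fine log schemes over a fine log scheme $(S,L)$ is an Artin stack locally of finite presentation over $S$. It has an \'etale cover by relative toric stacks.
\end{thm}

Pridham \cite{Pri} defines derived log structures as maps to Olsson's stack, and Janda--Li \cite{JL} use maps to $[\mathbb A^1/\mathbb G_m]$. Zhang allows the monoids themselves to have higher homotopy. He calls a log ring $(A,M)$ \emph{$n$-admissible} if the logification of $(\pi_0A,M)$ is $n$-truncated. His main theorem \cite[Theorems 6.1 and 6.11]{Zha} states that coherent $n$-admissible log structures over $(S,L)$ form an $(n+1)$-Artin stack, provided that $S$ is covered by Noetherian $G$-rings. The argument uses the Artin--Lurie criterion. It leaves open both the case of a general base and the non-admissible locus.

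\begin{defn}
An animated or $\mathbb E_\infty$-monoid $P$ is \emph{almost finitely presented} (\emph{afp}) if $\tau_{\le m}P$ is compact among $m$-truncated monoids for every $m$. A log structure is \emph{coherent} if \'etale locally it is the logification of a map $P\to\OO$ with $P$ afp.

For a coherent log Deligne--Mumford stack $(S,L)$, we write $\Log_{(S,L)}$ for the \'etale sheaf that sends an affine $Y$ over $S$ to the anima of maps $L_Y\to M$ of coherent log structures on $Y$. We write $\Log^{n\text{-adm}}_{(S,L)}$ for its largest open substack whose geometric points $x$ are all $n$-admissible, that is, have $M_x$ $n$-truncated.
\end{defn}

\begin{cau}
This differs from \cite{Zha} in two places, and both changes are needed. First, \cite{Zha} asks only that the monoid ring of $P$ be almost finitely presented. The two conditions agree when the components of $P$ are simply connected, for instance when $P$ is discrete (Proposition \ref{hilbert}). Under the weaker condition, local almost finite presentation fails even for $1$-admissible log structures (Example \ref{acyclic}). Second, $n$-admissibility is not an open condition (Example \ref{notopen}), so we take its interior.
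\end{cau}

\subsection{The representability criterion}
A geometric point $x$ of $\Log_{(S,L)}$ has an anima of automorphisms $\Aut(x)$ over $(S,L)$. It also has a \emph{characteristic map} $u_x:\Lb_x\to\Mb_x$, where the bar denotes the homotopy quotient by the units.

For a map of monoids $u:P\to Q$, let $\Aut(u)$ be the anima of automorphisms of $Q$ under $P$. We call $u$ \emph{finitely determined} if there is an $m$ such that every $w:P\to Q$ with $\tau_{\le m}w\simeq\tau_{\le m}u$ is homotopic to $gu$ for an automorphism $g$ of $Q$. This is automatic when $P$ is trivial or $Q$ is truncated. An anima is \emph{countable} if its $\pi_0$ and all its homotopy groups are countable.

\begin{thm}[Theorem \ref{main}]\label{intromain}
Let $(S,L)$ be any coherent derived or spectral log Deligne--Mumford stack, and let $n\ge1$. Let $\U\subset\Log_{(S,L)}$ be an open substack, with pro-\'etale hypersheafification $\Uh$. Then $\Uh$ is $n$-Artin and locally almost of finite presentation over $S$ if and only if, at every geometric point $x$ of $\U$:
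\begin{enumerate}
\item[(a)] $u_x$ is finitely determined;
\item[(b)] $\Aut(u_x)$ is countable;
\item[(c)] $\Aut(x)$ is $(n-1)$-truncated.
\end{enumerate}
In that case $\Uh$ has an \'etale cover by open substacks of relative toric stacks. If moreover every $\Mb_x$ is truncated, then $\U\simeq\Uh$.
\end{thm}

For $n\ge2$, condition (c) says that $\Aut(u_x)$ is $(n-1)$-truncated, so the criterion involves only the characteristic monoids.

\subsection{Admissible and finitely presented log structures}
The next two results involve no sheafification. The first removes the Noetherian and $G$-ring hypotheses from Zhang's theorem.

\begin{thm}[Corollary \ref{admissible} and Example \ref{sharp}]
For every coherent $(S,L)$ and every $n\ge0$, the stack $\Log^{n\text{-adm}}_{(S,L)}$ is $(n+1)$-Artin and locally almost of finite presentation over $S$. The number $n+1$ cannot be lowered.
\end{thm}

The second needs neither admissibility nor any condition on $L$.

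\begin{thm}[Theorem \ref{fp}]
Let $L$ be an arbitrary log structure on $S$. The stack of log structures finitely presented over $L$ has a smooth cover by affines locally of finite presentation over $S$. The cover is representable by Deligne--Mumford stacks, not necessarily truncated.
\end{thm}

\subsection{Limits of representability}
One might hope that the whole stack is locally Artin, or that Theorem \ref{intromain} holds without sheafification. Both statements are false.

\begin{thm}[Example \ref{whole} and Proposition \ref{hat}]
Over any nonempty base with trivial log structure, $\Log$ is neither locally Artin nor locally almost of finite presentation. Over a suitable coherent log point, there is an open substack $\U$ such that $\Uh$ is $1$-Artin while $\U$ is not locally Artin.
\end{thm}

Conditions (a)--(c) are necessary for $\U$ itself as well. Outside the admissible locus we do not give an exact criterion for the unsheafified stack.

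\subsection{Outline}
In Section \ref{monoids}, we establish finiteness properties of monoids. In Section \ref{profinite}, we interpret (a) and (b) in terms of families over profinite sets. In Section \ref{charts}, we extend the Deligne--Faltings description of log structures, due to Borne--Vistoli \cite{BV}, and construct the analogues of Olsson's toric stacks. In Section \ref{algebraicity}, we prove the main theorems, using the w-contractible rings of Bhatt--Scholze \cite{BS} to reduce to Section \ref{profinite}. Section \ref{examples} contains the examples.

\section{Finiteness properties of monoids}\label{monoids}
This section collects the facts about monoids that we need.

\begin{cov}
We treat two contexts together. In the spectral context, rings are connective $\mathbb E_\infty$-rings, monoids are $\mathbb E_\infty$-monoids, and $\Lambda=\mathbb S$. In the derived context, both are animated and $\Lambda=\Z$. Group-like monoids are identified with connective $\Lambda$-modules.

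Smooth means differentially smooth. Deligne--Mumford stacks carry no separation or truncation condition, so those \'etale over $Y$ are the objects of its \'etale $\infty$-topos. A $0$-Artin stack is an algebraic space. An $n$-Artin stack is an \'etale sheaf admitting a smooth, relatively $(n-1)$-Artin effective epimorphism from a disjoint union of affines; compare \cite[Proposition 5.1.4]{DAG}. Its values on discrete rings are $n$-truncated.
\end{cov}

\subsection{Quotients and faces}
Limits and sifted colimits of monoids, or of sheaves of monoids, are computed on underlying objects. Finite coproducts are products, and pushouts are bar constructions. For a map $F\to P$ we put $P/F=P\sqcup_F1$. A monoid $N$ is \emph{sharp} if its group of units $N^\times$ is contractible.

\begin{lem}\label{descent}
Let $G\to B$ be a map of sheaves of monoids on an $\infty$-topos, with $G$ group-like. Then $M\mapsto M/G$ is an equivalence $\mon_{G//B}\simeq\mon_{/(B/G)}$, with inverse $N\mapsto N\times_{B/G}B$.
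\end{lem}
\begin{proof}
The two functors are adjoint. The object underlying $M/G$ is the homotopy quotient, so the unit and counit are equivalences by descent along $1\to BG$.
\end{proof}

A \emph{face} $F$ of $P$ is the preimage of $1$ under a map from $P$ to the multiplicative monoid $\{0,1\}$. The quotient $P/F$ is sharp, since its fiber over $1$ is $F/F\simeq1$. If $N$ is sharp, then $\map(P/F,N)$ is the union of those components of $\map(P,N)$ on which $F$ goes to the unit.

\subsection{Almost finitely presented monoids}
A \emph{finite cell monoid} is one built by finite colimits from the free monoid on one generator. Every monoid is a filtered colimit of these. So if $P$ is afp, then for each $m$ there is a map $R\to P$ from a finite cell monoid such that $\tau_{\le m}R\to\tau_{\le m}P$ has a section. Finite colimits of afp monoids are afp.

\begin{lem}\label{afp}
Let $P$ be afp.
\begin{enumerate}
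\item The monoid $\pi_0P$ is finitely generated and $P$ is countable. If $N$ is a countable truncated monoid, then $\map(P,N)$ is countable.
\item For every face $F$, the monoids $F$ and $P/F$ are afp.
\item We have $P\simeq\widetilde P/H$, where $H$ is group-like, $\widetilde P$ is afp, and $\widetilde P^{\rm gp}\simeq\Lambda^r$ for some $r$. If $P$ is compact, so is $\widetilde P$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) These properties hold for finite cell monoids, and pass to truncations and retracts.

(2) The functor $\mon_{/\{0,1\}}\to\mon$ given by the fiber over $1$ preserves sifted colimits, finite coproducts and truncations. It sends the free monoid on one generator to itself or to $1$. Hence it preserves finite cell monoids, and therefore afp monoids.

(3) Choose $\Lambda^r\to P^{\rm gp}$ surjective on $\pi_0$, let $H$ be its fiber, and put $\widetilde P=P\times_{P^{\rm gp}}\Lambda^r$. Lemma \ref{descent} gives $\widetilde P/H\simeq P$. Thus $\widetilde P^{\rm gp}\to\Lambda^r$ is an equivalence modulo $H$, and so is an equivalence. Any monoid $N$ is the fiber of $N/N^\times\to BN^\times$, and $N/N^\times$ is sharp. Therefore
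\begin{equation}\label{tilde}
\map(\widetilde P,N)\simeq\fib\bigl(\map(P,N/N^\times)\to(BN^\times)^r\bigr).
\end{equation}
The right side commutes with filtered colimits of uniformly truncated monoids. It commutes with all filtered colimits if $P$ is compact.
\end{proof}

The following is a Hilbert basis theorem for monoids. Its first step adapts the rewriting argument of Squier \cite{SOK}.

\begin{prop}\label{hilbert}
For a monoid $P$ with simply connected components, the following are equivalent.
\begin{enumerate}
\item $P$ is afp.
\item $\Lambda[P]$ is almost finitely presented over $\Lambda$.
\item $\pi_0P$ is finitely generated, and each $H_i(P;\Z)$ is a finitely generated $\Z[\pi_0P]$-module.
\end{enumerate}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ hold for every monoid.
\end{prop}
\begin{proof}
The first implication follows by adjunction. The second follows by base change to $\Z$, because an almost finitely presented $\Z$-algebra has finitely generated $\pi_0$ and finitely generated homotopy modules \cite[Proposition 7.2.4.31]{HA}, \cite[Proposition 3.1.5]{DAG}.

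Assume (3). Choose a surjection $\N^r\to\pi_0P$ and a monomial order on $\N^r$. The elements that are not minimal in their fibers form an ideal. By Dickson's lemma it has finitely many generators $l_1,\dots,l_s$. Let $l_j'$ be the minimum of the fiber containing $l_j$. Consider the graph on $\N^r$ with directed edges $a+l_j\to a+l_j'$. Every maximal directed path ends at the minimum of its fiber.

Start with the free monoid on $r$ generators. In the spectral context, attach $2$-cells killing the transposition at the square of each generator. In both contexts all components are now simply connected. Attach a $1$-cell from $l_j$ to $l_j'$ for each $j$. By the bar construction, every path between monomials is then homotopic to a composite of edges of the graph and their inverses. Finally, for $i<j$, extend the two corresponding edges leaving the coordinatewise maximum of $l_i$ and $l_j$ to maximal directed paths. Attach a $2$-cell along the resulting loop.

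Call the result $R$. Any two maximal directed paths from one vertex are homotopic in $R$. This follows by induction along the monomial order, using a translate of one of the last $2$-cells when the first edges differ. Hence $R$ has simply connected components and $\pi_0R=\pi_0P$. Its cells have dimension at most $2$, so there is a map $R\to P$ inducing this bijection.

Suppose now that $R$ is a finite cell monoid with simply connected components and that $R\to P$ is $m$-connected, with $m\ge1$. Both monoids satisfy (3), so $H_{m+1}(P,R)$ is finitely generated over the Noetherian ring $\Z[\pi_0P]$. By the relative Hurewicz theorem, homogeneous generators are represented by maps $(D^{m+1},S^m)\to(P,R)$. Attach the corresponding cells to obtain $R\to R'\to P$. The map $R\to R'$ is $m$-connected, by the bar construction, and the linear map $H_{m+1}(R',R)\to H_{m+1}(P,R)$ is onto. Thus $H_{m+1}(P,R')=0$ and $R'\to P$ is $(m+1)$-connected. By induction, every truncation of $P$ is the truncation of a finite cell monoid.
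\end{proof}

\section{Families of monoids over profinite sets}\label{profinite}
In this section, we fix a map $u:P\to Q$ of afp monoids and reformulate conditions (a) and (b). For $w:P\to Q$ we write $(Q,w)$ for $Q$ regarded as a monoid under $P$.

Let $T=\lim T_i$ be a profinite set. The constant sheaf $\underline K$ on $T$ has global sections $C(T,K)=\colim K^{T_i}$. The functor $C(T,-)$ commutes with truncations and finite limits, and equivalences of sheaves on $T$ are detected on stalks. Since $P$ is afp,
\begin{equation}\label{tower}
\map(P,C(T,Q))\simeq\lim_mC\bigl(T,\map(P,\tau_{\le m}Q)\bigr).
\end{equation}

\subsection{Automorphisms}
\begin{prop}\label{discrete}
If $\Aut(u)$ is countable, then
\[C(T,\Aut(u))\longrightarrow\Aut_{\underline P}(\underline Q)\]
is an equivalence for every profinite $T$. Conversely, if this map is an equivalence for $T=\beta\N$, then $\Aut(u)$ is countable.
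\end{prop}
\begin{proof}
Put $H_m=\Aut(\tau_{\le m}u)$, which is countable by Lemma \ref{afp}. Formula \eqref{tower}, applied with sources $P$ and $Q$, gives $\Aut_{\underline P}(\underline Q)\simeq\lim_mC(T,H_m)$. Give $G_i=\lim_m\pi_iH_m$ its inverse limit topology, which makes it a Polish group. The Milnor sequence reads
\[0\to{\lim_m}^1\,C(T,\pi_{i+1}H_m)\to\pi_i\Aut_{\underline P}(\underline Q)\to\mathrm{Cont}(T,G_i)\to1.\]

Suppose that $\Aut(u)$ is countable. Taking $T$ to be a point shows that $G_i$ and $\lim^1\pi_{i+1}H_m$ are countable. By Baire's theorem $G_i$ is discrete. Moreover, a tower of countable abelian groups $A_m$ with countable $\lim^1$ is Mittag-Leffler, as observed by Gray \cite{Gra}. Indeed, let $B_j$ be the image of $A_j$ in $A_m$. The cokernel of $A_m\to\lim_jA_m/B_j$ is $\lim^1B_j$, a quotient of $\lim^1A_j$. So the Polish group $\lim_jA_m/B_j$ is countable, hence discrete, and the $B_j$ stabilize. It follows that the $\lim^1$ term vanishes for every $T$, which proves the first assertion.

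Conversely, assume that the map is an equivalence for $\beta\N$. Then every class in the middle term restricts to a locally constant function $\beta\N\to\pi_i\Aut(u)$. A convergent sequence in $G_i$ defines a continuous map from $\beta\N$, so it takes finitely many values. Hence $G_i$ is discrete and countable. Next, any $a\in\prod_m\pi_{i+1}H_m$ is the limit of a sequence of finitely supported elements. This sequence defines a class in the $\lim^1$ term for $\beta\N$, with value $0$ on $\N$ and value $[a]$ elsewhere. As $\N$ is dense, $[a]=0$. Thus $\pi_i\Aut(u)=G_i$ is countable.
\end{proof}

\subsection{Finite determinacy}
The next statement is a homotopy-theoretic form of the open mapping theorem of Effros \cite{Eff}. The second step of its proof follows the approximation argument of Ancel \cite{Anc}.

\begin{prop}\label{effros}
The following are equivalent.
\begin{enumerate}
\item The map $u$ is finitely determined.
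\item Let $T$ be profinite, and let $w:P\to C(T,Q)$ satisfy $w_t\simeq u$ at some $t\in T$. Then $(\underline Q,w)\simeq(\underline Q,u)$ on a neighborhood of $t$.
\item Statement (2) holds for $T=\beta\N$.
\end{enumerate}
\end{prop}
\begin{proof}
Represent the tower $X_m=\map(P,\tau_{\le m}Q)$ by Kan fibrations between countable Kan complexes. Let $Z$ be the Polish space of compatible sequences of vertices $z=(z_m)$. The maps $C(T,X_{m+1})\to C(T,X_m)$ are again Kan fibrations. So by \eqref{tower}, every continuous map $T\to Z$ defines a family $w$, and every family arises in this way up to homotopy.

Let $Z^0$ be the set of $z$ with $(Q,z)\simeq(Q,u)$. By path lifting, (1) says that $Z^0$ is a neighborhood of $u$. Finite determinacy is invariant under $\Aut(Q)$, so (1) implies that $Z^0$ is open. If (1) fails, there is a sequence outside $Z^0$ converging to $u$, and this contradicts (3). It remains to prove $(1)\Rightarrow(2)$.

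For $z,z'\in Z^0$, write $z\sim_mz'$ if $z_m=z_m'$ and there is an equivalence $(Q,z)\simeq(Q,z')$ whose $m$-truncation is homotopic, under $P$, to the identity. This is an equivalence relation, and $\sim_{m+1}$ refines $\sim_m$. It has countably many classes $[z]_m$. Indeed, $[z]_m$ is determined by $z_m$ and the homotopy class of the $m$-truncation of any one equivalence $(Q,u)\simeq(Q,z)$. Let $O_m(z)$ be the interior of the closure of $[z]_m$ in $Z^0$.

\emph{Step 1: $z\in O_m(z)$ for all $z$ and $m$.} The points of a class that lie outside the interior of its closure form a nowhere dense set. By Baire's theorem, some $z$ has the stated property for all $m$. Now $z\in O_m(z)$ is equivalent to the existence of $m'\ge m$ such that the following holds.
\begin{quote}
For every $y:P\to Q$, every path $\gamma:z_{m'}\simeq y_{m'}$ and every $l\ge m'$, there are $y':P\to Q$, a path $\delta:y_l\simeq y'_l$, and an equivalence $(Q,z)\simeq(Q,y')$ whose $m$-truncation is given by the identity of $\tau_{\le m}Q$ and the path $\delta_m\gamma_m$.
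\end{quote}
Indeed, by path lifting one may take $\gamma$ and $\delta$ constant. The condition then says that $[z]_m$ is dense in $\{y:y_{m'}=z_{m'}\}$. The displayed condition is unchanged when $z$ is replaced by a homotopic map, or by $gz$ with $g\in\Aut(Q)$. It therefore holds throughout $Z^0$.

\emph{Step 2: the classes are open.} Let $z'\in O_m(z)$. We show that $z\sim_mz'$. Put $z^m=z$ and $y^m=z'$. Suppose that $O_j(z^j)$ meets $O_j(y^j)$, which holds for $j=m$ by Step 1. Using density and Step 1, choose successively
\[z^{j+1}\in[z^j]_j\cap O_j(y^j),\qquad y^{j+1}\in[y^j]_j\cap O_{j+1}(z^{j+1}).\]
Then $O_{j+1}(z^{j+1})$ meets $O_{j+1}(y^{j+1})$, and we can continue. Since $z^j_j=y^j_j$, both sequences converge to one point $z^\infty\in Z$.

Choose equivalences $e_j:(Q,z^j)\simeq(Q,z^{j+1})$ whose $j$-truncations are the identity. The classes of $\tau_{\le j}(e_{j-1}\cdots e_m)$ are compatible as $j$ varies. For a tower of animae, $\pi_0\lim\to\lim\pi_0$ is onto. So these classes come from an equivalence $(Q,z)\simeq(Q,z^\infty)$, and $z\sim_mz^\infty$. In the same way $z'\sim_mz^\infty$. Thus $[z]_m=O_m(z)$.

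\emph{Step 3.} After shrinking $T$, the family $w$ is a continuous map $T\to Z^0$. By Step 2, the relations $\sim_m$ induce finite clopen partitions of $T$, each refining the previous one. For each block $B$ of the $m$-th partition, choose $z^B\in w(B)$ and an equivalence $e_B:(Q,u)\simeq(Q,z^B)$. If $B'\subset B$ is a block of the next partition, then $z^{B'}\sim_mz^B$. So we may choose inductively with $\tau_{\le m}e_{B'}\simeq\tau_{\le m}e_B$. We obtain compatible homotopy classes of equivalences $\tau_{\le m}(\underline Q,u)\simeq\tau_{\le m}(\underline Q,w)$. They lift to the required equivalence.
\end{proof}

\section{Log structures and charts}\label{charts}
In this section, we describe log structures through their characteristic sheaves and introduce the toric stacks. Log structures on $Y$ are sheaves on its small \'etale $\infty$-topos.

\subsection{Characteristic sheaves}
We write $\OO$ for the multiplicative monoid of the structure sheaf and put $\DD=\OO/\OO^\times$. This sheaf is sharp. Its sections are line bundles with a map to $\OO$. Hence $A\mapsto\DD(A)$ satisfies flat hyperdescent and is $1$-truncated on discrete rings. For a log structure $M$ we put $\Mb=M/\OO^\times$. The following extends \cite[Theorem 3.6]{BV}.

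\begin{prop}\label{df}\leavevmode
\begin{enumerate}
\item The functor $M\mapsto\Mb$ identifies log structures with maps of sheaves of monoids $\xi:N\to\DD$ such that $\xi^{-1}(1)\simeq1$.
\item The inclusion of these into $\mon_{/\DD}$ has the left adjoint $N\mapsto N^a=N/\xi^{-1}(1)$. The logification of a map $N\to\OO$ has characteristic sheaf $N^a$.
\item For $f:Y'\to Y$ we have $\overline{f^*M}\simeq f^{-1}\Mb$.
\end{enumerate}
\end{prop}
\begin{proof}
Since $\OO^\times$ is the initial log structure, log structures form a full subcategory of $\mon_{\OO^\times//\OO}$. Lemma \ref{descent} then gives (1).

For (2), put $K=\xi^{-1}(1)$. Pulling back the bar construction along the monomorphism $1\to\DD$ shows that the fiber of $N/K$ over $1$ is $K/K\simeq1$. A map $N\to\Mb$ over $\DD$ sends $K$ into the subobject $1$, so it factors uniquely through $N/K$. The last assertion of (2) follows from $M\simeq\Mb\times_\DD\OO$.

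Finally, $f$ is a local map of ringed topoi, so the preimage of $\OO_{Y'}^\times$ in $f^{-1}M$ is $f^{-1}\OO_Y^\times$. Thus (3) follows from (2).
\end{proof}

A \emph{chart} is a map $c:Q\to\Gamma(Y,\Mb)$, with $Q$ afp, that induces $\underline Q^a\simeq\Mb$. Given a chart, for every log structure $M'$ we have
\begin{equation}\label{maps}
\map(M,M')\simeq\map_{/\DD(Y)}\bigl(Q,\Gamma(Y,\Mb')\bigr).
\end{equation}

Let $\Sigma_Q$ be the finite poset of faces of $Q$, with the upward closed sets as open sets. Sheaves on it are functors on $\Sigma_Q$. For $Y$ affine, a chart defines a map
\[\phi:|Y|\to\Sigma_Q,\qquad y\mapsto c_y^{-1}(1).\]
This map is continuous and quasi-compact, since the preimage of $\{F':F'\supset F\}$ is the non-vanishing locus of a section of a line bundle. By Proposition \ref{df},
\begin{equation}\label{constructible}
\Mb\simeq\phi^{-1}(F\mapsto Q/F).
\end{equation}
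In particular, the stalks of $\Mb$ are afp, and those near $y$ are quotients of $\Mb_y$ by faces.

\subsection{Toric stacks}
For an afp monoid $Q$, define $\A_Q(A)=\map(Q,\DD(A))$. Formula \eqref{tilde}, applied to the sheaf $\OO$, gives
\[\A_Q\simeq[\spec\Lambda[\widetilde Q]/GL_1^r].\]
So $\A_Q$ is $1$-Artin and almost of finite presentation over $\Lambda$. It is of finite presentation if $Q$ is compact. Also, any map $Q\to\DD$ lifts locally to $\widetilde Q\to\OO$, with the same logification. Hence a log structure is coherent exactly when it has charts \'etale locally. By \eqref{constructible}, any class of sharp monoids stable under quotients by faces defines an open substack of $\Log_{(S,L)}$.

Suppose that $S$ is affine and that $P\to\Gamma(S,\Lb)$ is a chart. For a map $v:P\to Q$ of afp monoids, the \emph{relative toric stack} is
\[\A_v=S\times_{\A_P}\A_Q.\]
It is $1$-Artin, almost of finite presentation over $S$, and satisfies flat hyperdescent. Logification defines a map $\A_v\to\Log_{(S,L)}$.

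\begin{lem}\label{fiber}
The fiber of $\A_v(Y)\to\Log_{(S,L)}(Y)$ over $M$ is the anima of maps $Q\to\Gamma(Y,\Mb)$ under $P$ that are charts.
\end{lem}
\begin{proof}
A point of the fiber is a map $\xi:Q\to\DD(Y)$ under $P$, with an equivalence $\underline Q^a\simeq\Mb$ under $\underline P^a$ and over $\DD$. By \eqref{maps}, the equivalence amounts to a chart under $P$ lifting $\xi$. The chart determines $\xi$.
\end{proof}

\subsection{Log structures on w-contractible schemes}
The pro-\'etale topology on affines is generated by finite disjoint unions and faithfully flat ind-\'etale ring maps. Ind-\'etale algebras over $A$ and over $\pi_0A$ correspond, so the following facts from \cite[Theorems 1.5 and 1.8, Lemma 2.1.4]{BS} apply in both contexts.

An affine $Y$ is \emph{w-contractible} if every pro-\'etale cover of it splits. Every affine has a w-contractible cover. An affine $Y$ is w-contractible exactly when its closed points form a closed subset $T$ mapping homeomorphically to $\pi_0(Y)$, the local rings at these points are strictly henselian, and $T$ is extremally disconnected.

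Consequently, hypersheafifying an \'etale sheaf does not change its values on w-contractible affines, and these values detect equivalences of hypersheaves. Recall also that if $\E$ is a truncated \'etale sheaf on $\spec A$, then $A'\mapsto\Gamma(\spec A',\E)$ commutes with filtered colimits of $A$-algebras. Being truncated, this functor is a pro-\'etale hypersheaf.

\begin{lem}\label{wlocal}
Let $Y$ be w-contractible, with set of closed points $T$. For an \'etale sheaf $\F$, let $\F_T$ be the sheaf on $T$ given by its sections on the clopen subsets of $Y$.
\begin{enumerate}
\item Let $\phi:|Y|\to\Sigma$ be a quasi-compact continuous map to a finite poset, and let $E$ be a sheaf on $\Sigma$. Then $\phi|_T$ is locally constant. Where it has value $F$, the sheaf $(\phi^{-1}E)_T$ is constant with value $E(F)$.
\item A map of coherent log structures on $Y$ is an equivalence if it induces equivalences of characteristic stalks at all points of $T$.
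\end{enumerate}
\end{lem}
\begin{proof}
The local ring at $t\in T$ is strictly henselian, and is the colimit of the rings of the clopen neighborhoods of $t$. So these are cofinal among \'etale neighborhoods, and $(\F_T)_t\simeq\F_t$.

Constructible subsets of $T$ are clopen, so $\phi|_T$ is locally constant. If it is constant with value $F$, then $\phi\ge F$ on all of $Y$. This gives a map $\underline{E(F)}\to(\phi^{-1}E)_T$, which is an equivalence on stalks. This proves (1).

In (2), the map of characteristic sheaves is an equivalence after applying $(-)_T$. Since \'etale covers split, we may pass to a clopen partition on which both log structures have charts. Then \eqref{maps} and Yoneda's lemma give the result.
\end{proof}

\section{Algebraicity of moduli of log structures}\label{algebraicity}
We now prove the representability theorems.

\subsection{The criterion}
\begin{thm}\label{main}
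Let $(S,L)$ be coherent, let $\U\subset\Log_{(S,L)}$ be open, and let $n\ge1$.
\begin{enumerate}
\item If $\U$ or $\Uh$ is locally almost of finite presentation over $S$, then conditions (a) and (b) of Theorem \ref{intromain} hold at all its geometric points. If $\U$ or $\Uh$ is $n$-Artin over $S$, then (c) holds.
\item If (a)--(c) hold, then $\Uh$ is $n$-Artin and locally almost of finite presentation over $S$. Locally on $S$, the stacks $\A_v^\U=\A_v\times_{\Log_{(S,L)}}\U$ form an \'etale cover of $\Uh$, representable by Deligne--Mumford stacks.
\item If (a)--(c) hold and every $\Mb_x$ is truncated, then $\U\simeq\Uh$.
\end{enumerate}
\end{thm}

Let $x$ be a point over an algebraically closed field $k$, and let $\xi:\Mb_x\to\DD(k)$ be its structure map. Proposition \ref{df} gives a fiber sequence
\begin{equation}\label{aut}
\Aut(x)\longrightarrow\Aut(u_x)\xrightarrow{\ g\mapsto\xi g\ }B_x:=\map_{\Lb_x/}(\Mb_x,\DD(k)).
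\end{equation}
Its base is $1$-truncated. So (c) implies that $\Aut(u_x)$ is $\max(n-1,1)$-truncated, and the converse holds when $n\ge2$.

\subsubsection{Necessity}
\begin{proof}[Proof of Theorem \ref{main}(1)]
The assertion about (c) holds because $\U(k)\simeq\Uh(k)$ is $n$-truncated. For the rest, write $u:P\to Q$ for $u_x$, and put $T=\beta\N$ and $k_T=C(T,k)$. The ring $k_T$ is w-contractible. Its \'etale $\infty$-topos is that of $T$, and $\DD$ is the constant sheaf $\underline{\DD(k)}$. Under either hypothesis,
\begin{equation}\label{finitary}
\U(k_T)\simeq C(T,\U(k)).
\end{equation}

Since $P$ and $Q$ are afp, we have $\map_{P/}(Q,\DD(k_T))\simeq C(T,B_x)$. Consider
\[\rho:C(T,\Aut(u))\longrightarrow\Aut_{\underline P}(\underline Q)\]
as a map over $C(T,B_x)$. By \eqref{finitary}, it is an equivalence on the fiber over $\xi$. By translation, it is an equivalence on the fiber over every point in the image of its source. A point of $C(T,B_x)$ in the image of the target takes finitely many values, each in the image of $\Aut(u)$. So it lies in the image of the source. Thus $\rho$ is an equivalence, and Proposition \ref{discrete} gives (b).

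Now let $w:P\to C(T,Q)$ satisfy $w_t\simeq u$. The composite $\xi w$ lies in
\[\map(P,\DD(k_T))\simeq C(T,\map(P,\DD(k))),\]
so the homotopy $\xi w_t\simeq\xi u$ extends to a clopen neighborhood of $t$. On this neighborhood, $(\underline Q,\xi,w)$ defines a point of $\Log_{(S,L)}$ with fiber $x$ at $t$. After shrinking, this point lies in the open substack $\U$. By \eqref{finitary} it is constant after further shrinking. Proposition \ref{effros} gives (a).
\end{proof}

\subsubsection{The toric atlas}
We now assume (a)--(c). The remaining assertions are \'etale local on $S$, so we take $S$ affine with a chart $P\to\Gamma(S,\Lb)$. By Lemma \ref{afp}(1), the maps $v:P\to Q$ to afp monoids form a set up to equivalence.

\begin{lem}\label{etale}
Let $v:P\to Q$ and $v':P\to Q'$ be maps of afp monoids, and let $Y\to\A_{v'}^\U$ be a map from an affine. Then $\A_v^\U\times_{\Uh}Y$ is represented by a $\max(n-1,1)$-truncated object $\E$ of the \'etale $\infty$-topos of $Y$.
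\end{lem}
\begin{proof}
Let $M$ be the log structure on $Y$, and let $\phi:|Y|\to\Sigma_{Q'}$ be the map defined by its chart. For a face $F'$ of $Q'$, let $E(F')$ be the anima of maps $c:Q\to Q'/F'$ under $P$ that induce $Q/c^{-1}(1)\simeq Q'/F'$. This is a functor of $F'$, because a composite of quotients by faces is a quotient by a face. We have
\[E(F')\simeq\coprod_{F\in\Sigma_Q}\mathrm{Isom}_P(Q/F,Q'/F').\]
If $F'=\phi(y)$, each summand is empty or equivalent to $\Aut_P(Q'/F')$. The latter is $\Aut(u_y)$, since $\Lb_y$ is a quotient of $P$ by a face and $Q'/F'$ is sharp. Hence $\E=\phi^{-1}E$ has the stated truncation level.

By \eqref{constructible}, a section of $\E$ over an affine $Y'\to Y$ defines a map $Q\to\Gamma(Y',\Mb)$ under $P$. Locally it comes from some $E(F')$, so it is a chart. Lemma \ref{fiber} therefore gives a natural map
\[\Gamma(Y',\E)\longrightarrow(\A_v^\U\times_{\Uh}Y)(Y').\]
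Both sides are hypersheaves. So we may assume that $Y'$ is w-contractible and that $\phi$ has constant value $F'$ on its set of closed points $T$. Put $N=Q'/F'$.

By Lemma \ref{wlocal}, the source is $C(T,E(F'))$. The target consists of the maps $c:Q\to C(T,N)$ under $P$ that induce $Q/c_t^{-1}(1)\simeq N$ for every $t$. The face $c_t^{-1}(1)$ is locally constant in $t$, since $\pi_0Q$ is finitely generated. It thus suffices to show, for each face $F$ and each profinite $T$, that
\[C(T,\mathrm{Isom}_P(Q/F,N))\longrightarrow\mathrm{Isom}_{\underline P}(\underline{Q/F},\underline N)\]
is an equivalence. For $T$ nonempty, either both sides are empty or $Q/F\simeq N$ under $P$. In the second case we apply (b) and Proposition \ref{discrete}.
\end{proof}

\begin{lem}\label{cover}
The map $\coprod_v\A_v^\U\to\Uh$ is an effective epimorphism of \'etale sheaves.
\end{lem}
\begin{proof}
First let $Y$ be w-contractible, with closed points $T$. Take $M\in\Uh(Y)\simeq\U(Y)$ and $t\in T$, and put $Q=\Mb_t$. By \eqref{constructible} and Lemma \ref{wlocal}, after passing to a clopen neighborhood of $t$ we have $\Lb_T\simeq\underline{P/F}$ for a face $F$, and $\Mb_T\simeq\underline Q$. The structure map is a family $w:P/F\to C(T,Q)$ with $w_t=u_t$. By (a) and Proposition \ref{effros}, we have $(\underline Q,u_t)\simeq(\underline Q,w)$ after shrinking again. This gives a map $Q\to\Gamma(Y,\Mb)$ under $P$, which is a chart by Lemma \ref{wlocal}(2). By compactness of $T$, the point $M$ lifts to a finite disjoint union of stacks $\A_v^\U$.

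Now let $\spec A\to\Uh$ be arbitrary. Choose a w-contractible cover $A\to B$, and such a finite union $W$ to which the $B$-point lifts. Put $\F=W\times_{\Uh}\spec A$. By Lemma \ref{etale}, the restriction of $\F$ to $B$-algebras is uniformly truncated and commutes with filtered colimits. For an $A$-algebra $A'$ we have
\[\F(A')\simeq\mathrm{Tot}\,\F(A'\otimes_AB^{\otimes_A(\bullet+1)}).\]
Totalizations of uniformly truncated animae commute with filtered colimits, so $\F$ does as well. Write $B=\colim B_i$ with each $B_i$ faithfully flat and \'etale over $A$. Since $\F(B)$ is nonempty, so is some $\F(B_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
By Lemmas \ref{etale} and \ref{cover}, the stacks $\A_v^\U$ form an \'etale cover of $\Uh$, representable by Deligne--Mumford stacks. Choose smooth atlases of these $1$-Artin stacks. We obtain a smooth cover $V\to\Uh$, representable by Deligne--Mumford stacks, where $V$ is a disjoint union of affines almost of finite presentation over $S$.

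A Deligne--Mumford stack whose values on discrete rings are $(n-1)$-truncated is $(n-1)$-Artin. For (2), it therefore remains to show that $\Uh(A)$ is $n$-truncated for $A$ discrete. We may check this \'etale locally, at a point coming from $\A_v^\U(A)$. There is then a fiber sequence
\[\Gamma(\spec A,\E)\longrightarrow\A_v^\U(A)\longrightarrow\Uh(A)\]
with $1$-truncated middle term. Hence $\pi_i\Uh(A)$ injects into $\pi_{i-1}\Gamma(\spec A,\E)$ for $i\ge2$. It vanishes for $i>\max(n,2)$. If $n=1$, then $\E$ is $1$-truncated, so $\pi_1\Gamma(\spec A,\E)=\Gamma(\spec A,\pi_1\E)$. Elements of $\pi_2\Uh(A)$ are thus detected at geometric points, where they vanish by (c). This proves (2).

Under the hypothesis of (3), formula \eqref{constructible} shows that $\Mb'$ is locally truncated for every $M'\in\U(Y)$. By \eqref{maps}, the functors $\map(M,M')$ and $\map(L_Y,M')$ on affines over $Y$ are then pro-\'etale hypersheaves. So are the functors of equivalences between objects of $\U(Y)$, which are finite limits of such functors. Thus $\U\to\Uh$ is a monomorphism. It is an effective epimorphism of \'etale sheaves by Lemma \ref{cover}, hence an equivalence.
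\end{proof}

\subsection{Admissible log structures}
\begin{cor}\label{admissible}
For every coherent $(S,L)$ and every $n\ge0$, the stack $\Log^{n\text{-adm}}_{(S,L)}$ is $(n+1)$-Artin and locally almost of finite presentation over $S$. It has an \'etale cover by open substacks of relative toric stacks.
\end{cor}
\begin{proof}
At a geometric point, $M_x$ is $n$-truncated, so $\Aut(x)$ is $n$-truncated. The monoid $\Mb_x=M_x/k^\times$ is $\max(n,1)$-truncated. Hence (a) is automatic, and (b) follows from Lemma \ref{afp}(1). Apply Theorem \ref{main}.
\end{proof}

\begin{rmk}
In the derived context, every admissible point lies in one of these open substacks. To see this, let $Q$ be afp and $m$-truncated, and let $F$ be a face. Let $f$ be the product of a finite set of generators of $\pi_0F$. Then $F^{\rm gp}$ and $Q\sqcup_FF^{\rm gp}$ are the telescopes of multiplication by $f$ on $F$ and on $Q$. Both are $m$-truncated, so their quotient $Q/F$ is $(m+1)$-truncated.
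\end{rmk}

\subsection{Finitely presented log structures over an arbitrary base}
Now let $L$ be any log structure on a Deligne--Mumford stack $S$.

\begin{defn}
A map $L_Y\to M$ is \emph{finitely presented} if, \'etale locally on $Y$, we have $\Mb\simeq(\Lb_Y\sqcup_{\underline P}\underline Q)^a$ under $\Lb_Y$. Here $v:P\to Q$ is a map of compact monoids, and $\underline P\to\Lb_Y$ and $\underline Q\to\DD$ are compatible maps. We denote the stack of these by $\Log^{\rm fp}_{(S,L)}$.
\end{defn}

\begin{thm}\label{fp}
The stack $\Log^{\rm fp}_{(S,L)}$ has a smooth cover by a disjoint union of affines locally of finite presentation over $S$, and this cover is representable by Deligne--Mumford stacks.
\end{thm}
\begin{proof}
For $P$ compact, the sheaf of maps $\underline P\to N$ is naturally a retract of a finite limit of copies of $N$. So it commutes with inverse images. By Proposition \ref{df}(3), the functor $Y\mapsto\map(P,\Gamma(Y,\Lb_Y))$ is represented by a Deligne--Mumford stack $S_P$ \'etale over $S$. The stacks $\mathcal B_v=S_P\times_{\A_P}\A_Q$ are relatively $1$-Artin and of finite presentation over $S_P$. They cover $\Log^{\rm fp}_{(S,L)}$ by definition. It suffices to show that each is \'etale over it.

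Let $M$ be a $Y$-point. A point of the fiber of $\mathcal B_v$ is a commutative square from $P\to Q$ to $\Lb_Y\to\Mb$ for which
\[h:\Mb'=(\Lb_Y\sqcup_{\underline P}\underline Q)^a\longrightarrow\Mb\]
is an equivalence. All such squares, without the last condition, are represented by a Deligne--Mumford stack \'etale over $Y$. We claim that the last condition is open.

The sheaf of maps from $M'$ to a log structure $N$ under $L$ has stalk $\map_{P//\DD_y}(Q,\overline N_y)$, by compactness. A similar formula holds for maps from $M$. So if $h_y$ is an equivalence, composition with $h$ induces equivalences on these stalks. This produces an inverse of $h$ on an \'etale neighborhood of $y$. Pullback does not change characteristic stalks, so the open set of such $y$ represents the condition.
\end{proof}

\section{Examples and counterexamples}\label{examples}
In this section, we show that the restrictions in our statements are needed. The base has trivial log structure unless we say otherwise.

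A sharp monoid $Q$ defines the \emph{hollow} log structure, through the map $Q\to\{0,1\}$ that sends non-units to $0$. Let $x_Q$ be the resulting geometric point. Then $\Aut(Q)$ is a retract of $\Aut(x_Q)$.

Let $K$ be a connected CW complex with finitely many cells in each dimension. The free monoid $\Free(K)$ is sharp and afp. It has $\pi_0=\N$, and its component of degree one is $K$. Hence $\Aut(\Free(K))\simeq\Aut(K)$.

\subsection{The whole stack and the admissible locus}
\begin{exmp}\label{whole}
The group $S^3$ is a retract of $\Aut(S^3)$ and is not truncated. So $x_{\Free(S^3)}$ has no Artin open neighborhood. For $K=\prod_{j\ge2}K(\Z,j)$, the group $\pi_0\Aut(K)$ surjects onto $\prod_{j\ge2}\{\pm1\}$. By Theorem \ref{main}(1), no open neighborhood of $x_{\Free(K)}$ is locally almost of finite presentation. Both conclusions also hold after hypersheafification.
\end{exmp}

\begin{exmp}[Admissibility is not necessary]
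In the derived context, let $K$ be the $2$-torus. Its symmetric square is an $S^2$-bundle over $K$, so $\Free(K)$ is not truncated. But $\Aut(K)\simeq K\rtimes GL_2(\Z)$ is countable and $1$-truncated. Hence $\Uh$ is $2$-Artin for the open substack $\U$ on which $\Mb_x$ is trivial or equivalent to $\Free(K)$.
\end{exmp}

\begin{exmp}[The level $n+1$ is optimal]\label{sharp}
For $n\ge2$, let $K$ be the simplicial abelian group $K(\Z,n)$, and put
\[Q_n=\{0\}\sqcup(\N_{>0}\times K)\subset\N\times K.\]
This monoid is afp by Proposition \ref{hilbert}. The automorphisms $(j,a)\mapsto(j,a+jb)$, for $b\in K$, make $K$ a retract of $\Aut(Q_n)$. Put also $Q_1=\Free(S^1)$, which is $1$-truncated in both contexts, and $Q_0=\N$. In each case the only other face quotient is trivial, so $x_{Q_n}$ lies in $\Log^{n\text{-adm}}$. Since $\pi_n\Aut(x_{Q_n})\ne0$, this stack is not $n$-Artin.
\end{exmp}

\begin{exmp}[$n$-admissibility is not open]\label{notopen}
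Let $n\ge2$. Form $Q$ from $Q_n\times\N$ by collapsing to a point each component whose second degree is positive. It is $n$-truncated, and afp by Proposition \ref{hilbert}. Consider the log structure on $\spec k[t]$ given by $Q\to\N^2\to k[t]$, where the two generators go to $t$ and $0$. The origin is $n$-admissible. At every other point the characteristic monoid is $Q/Q_n$, which has the component $\N/Q_n\simeq K(\Z,n+1)$.
\end{exmp}

\begin{exmp}[Finiteness of the monoid ring is not enough]\label{acyclic}
Let $G$ be the direct sum of countably many copies of a nontrivial acyclic group. Form $Q$ from $\N$ by replacing the element $1$ with $BG$. Then $\Lambda[Q]\simeq\Lambda[\N]$. So the hollow log structure is coherent and $1$-admissible in the sense of \cite{Zha}.

Let $\sigma_j$ exchange the $j$-th and $(j+1)$-st summands of $G$. These automorphisms converge pointwise to the identity. They therefore define an automorphism of the hollow log structure over $C(T,k)$, where $T=\N\cup\{\infty\}$. Its restrictions to points induce infinitely many distinct outer automorphisms of $G$. Hence it is not defined over any finite quotient of $T$, and local almost finite presentation fails.
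\end{exmp}

\subsection{The role of the pro-\'etale topology}
\begin{prop}\label{hat}
There are a coherent log structure $L$ on $S=\spec\mathbb C$ and an open substack $\U\subset\Log_{(S,L)}$ satisfying (a)--(c) with $n=1$, such that $\U$ is not locally Artin.
\end{prop}
\begin{proof}
Let $p$ be an odd prime. By \cite{Ada}, there is a simply connected finite mod $p$ Moore space $V$ with a map $\Sigma^dV\to V$, $d>0$, all of whose iterates are essential. Let $B=\Omega^\infty\tau_{\ge1}\mathbb S$, which is of finite type. Miller's theorem \cite[Theorem A]{Mil} says that the space of pointed maps from the classifying space of a locally finite group to a connected finite complex is contractible. The map $B\Sigma_\infty\to B$ is a homology equivalence \cite{BP}. Hence $\map_*(B,V)$ is contractible.

Put $P=\Free(V\vee B)$ and $Q=\Free(V)$, and let $u:P\to Q$ collapse $B$. Let $L$ be the hollow log structure of $P$. Let $\U$ be the locus where the composite $Q\to P\to\Mb_x$ is an equivalence. This locus is open. Indeed, near such a point $x$ there is a chart $\Mb_x\to\Mb$. By compactness of $Q$, it agrees with the given map from $Q$ on a smaller neighborhood. The face of this chart is everywhere trivial, because $L$ is hollow.

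Restriction $\map(V\vee B,V)\to\map(V,V)$ is an equivalence. So every point of $\U$ has characteristic map $u$, and $\Aut(u)$ is contractible. A self-map of $V$ that is the identity on a high truncation is an equivalence, so $u$ is finitely determined. By \eqref{aut}, conditions (a)--(c) hold with $n=1$.

Following Kahn \cite{Kah}, let $X$ be the compact space $\lim_i\Sigma^{id}V$. Let $Y$ be the spectrum of its ring of continuous complex functions. Germs of such functions form strictly henselian rings, so there is a geometric morphism from the $\infty$-topos of $X$ to the \'etale $\infty$-topos of $Y$. It has a retraction, induced by the continuous map $|Y|\to X$ that sends a prime to the unique maximal ideal containing it. Thus $\Gamma(X,\underline V)$ is a retract of $\Gamma(Y,\underline V)$. By \cite[Section 7.1]{HTT}, we have $\Gamma(X,\underline V)\simeq\colim_i\map(\Sigma^{id}V,V)$. Evaluation at the base point has fiber
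\[W=\colim_i\map_*(\Sigma^{id}V,V).\]
This anima is not contractible, satisfies $\Omega^dW\simeq W$, and has homotopy groups killed by a power of $p$.

Let $x$ be the hollow point defined by $u$, and suppose that it has an Artin open neighborhood in $\U$. Then its pullback to $Y$ has truncated automorphisms. Since $\DD(Y)$ is $1$-truncated, the anima
\[\Aut_{\underline P}(\underline Q)\simeq\Omega\map_*(B,\Gamma(Y,\underline V))\]
is truncated too. So is its retract $\Omega\map_*(B,\Gamma(X,\underline V))\simeq\Omega\map_*(B,W)$. By periodicity, $\map_*(B,W)$ is contractible.

We finish with an argument in the spirit of McGibbon's work on $B\Z/p$-null infinite loop spaces. Let $E$ be the periodic spectrum defined by $W$. The class of spectra $C$ with $E^*(C)=0$ is closed under colimits, shifts, retracts and tensor products with arbitrary spectra. It contains $\Sigma^\infty B$. Hence it contains $H\mathbb F_p$, since $\widetilde H_*(B;\mathbb F_p)\ne0$. By the bar construction it contains the suspension spectra of all deloopings of $B$, and hence $\tau_{\ge1}\mathbb S$. It therefore contains $\mathbb S/p$. So $p$ acts invertibly on $\pi_*W$, and $W$ is contractible. This is a contradiction.
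\end{proof}

\end{document}
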